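\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fub}{\operatorname{Fub}}
\newcommand{\tight}{\operatorname{tight}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\idx}{\operatorname{idx}}
\newcommand{\Pin}{\mathtt{Pin}}
\newcommand{\Free}{\mathtt{Free}}
\newcommand{\ok}{\texttt{ok}}
\newcommand{\ko}{\texttt{ko}}

\begin{document}
\title{B\"uchi Inclusion Below the Complementation Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an algorithm that decides whether $L(\A)\subseteq L(\B)$, for nondeterministic
B\"uchi automata $\A$ with $m$ transitions and $\B$ with $n$ states, in time
$O(m\,n^2\Fub(n))$. Here $\Fub(n)$ counts the ordered partitions of an $n$-element set,
so the time is $O(m\,(0.531\,n)^n)$.
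The FORQ-based algorithm of Doveri, Ganty and Mazzocchi has a bound of $2^{O(n^2)}$ in $n$.
The best previous bound, about $(0.76\,n)^n$, comes from complementing $\B$ and is optimal
for complementation.
Our algorithm explores only the deterministic graph of slices of $\B$. Rather than guess
which runs survive forever, it computes them, one at a time, for each strongly connected
component.
We also show that $\Fub(n)$ is optimal up to polynomial factors, unless satisfiability of
branching programs has an algorithm fast enough to imply
$\mathsf{NEXP}\not\subseteq\mathsf{NC}^1/\mathrm{poly}$.
\keywords{Language inclusion \and B\"uchi automata \and Fine-grained complexity}
\end{abstract}

\section{Introduction}

Model checking, termination analysis and the decision procedures of several logics all
lead to the question whether one B\"uchi automaton $\A$ accepts only words that another
one, $\B$, accepts too. This problem is \textsc{PSpace}-complete~\cite{SVW87}. Its cost is
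governed by the number $n$ of states of $\B$, and it is this dependence that we study.

One family of algorithms searches for an ultimately periodic counterexample $uv^\omega$,
and prunes the search by comparing stems $u$ and periods $v$~\cite{Abdulla11,FV12}.
Doveri, Ganty and Mazzocchi~\cite{DGM22} organize the pruning with families of right
quasiorders (FORQs). They prove that their algorithm decides inclusion in time
$|\Sigma|\cdot n_\A^2\cdot 2^{O(n^2)}$, where $n_\A$ is the number of states of $\A$.
For the related families of right congruences, Li et al.~\cite{Li21} obtain an index of
$2^{O(n\log n)}$.

A second family complements $\B$, explicitly or on the fly; see for
instance~\cite{DR09,Kofola}. To our knowledge, it has so far provided the best worst-case
bound. Improving on Friedgut, Kupferman and Vardi~\cite{FKV06}, Schewe~\cite{Schewe09}
builds a complement with $O(\tight(n+1))$ states, where $\tight(n)$ counts the tight level
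rankings and $\tight(n)^{1/n}/n$ tends to a constant $\approx0.76$. Allred and
Ultes-Nitsche~\cite{AU18} reach the same base by another construction. This base cannot be
lowered, because Yan~\cite{Yan08} proved that a B\"uchi automaton for the complement may
need $\Omega(\tight(n-1))$ states.

We show that inclusion can be decided faster than the complement can be written down.
Let $\Fub(n)$ be the number of ordered partitions of an $n$-element set, known as the
Fubini or ordered Bell number.

\begin{theorem}\label{thm:main}
Let $\A$ and $\B$ be B\"uchi automata, where $\A$ has $m$ transitions and $\B$ has $n$
states. After reading the input, a deterministic algorithm decides $L(\A)\subseteq L(\B)$
in time
\[
  O\big(m\,n^2\Fub(n)\big)\ \subseteq\ O\big(m\,(0.531\,n)^n\big).
\]
\end{theorem}

Since $m\le|\Sigma|\,n_\A^2$, this replaces the factor $2^{O(n^2)}$ of~\cite{DGM22} by
$O((0.531\,n)^n)$. For large $n$ it improves on complementation by a factor of more than
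$1.4^n$.

Our starting point is the known description of the runs of $\B$ by
\emph{slices}~\cite{MS95,KW08,FKVW13}. A slice is an ordered partition of the current set of
states, and it evolves deterministically. Slice-based complementation guesses in addition
which blocks of the slice have descendants forever. We prove that inside a strongly
connected component no guess is needed: either the component contains a counterexample,
or we can compute a block at each vertex that every counterexample must keep alive.
The closest earlier idea we know of is in Ben-Amram's work on size-change
termination~\cite{BA10}, and we compare the two in Section~\ref{sec:discussions}.

The paper proceeds as follows.
\begin{itemize}
\item We introduce ordered graphs and prove the two lemmas that remove the guess
  (Section~\ref{sec:foundations}).
\item We reduce inclusion to a cycle problem in an ordered graph made of slices
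  (Section~\ref{sec:slices}).
\item We state the algorithm, prove it correct (Section~\ref{sec:algorithm}) and bound its
  running time (Section~\ref{sec:complexity}).
\item We show that saving arbitrary polynomial factors over $\Fub(n)$, by any method,
  would imply an open circuit lower bound (Section~\ref{sec:optimality}).
\item We show that for every FORQ the sets of periods used in~\cite{DGM22} can have
  $((n-1)!)^2$ elements, which is why we leave that framework
  (Section~\ref{sec:discussions}).
\end{itemize}

\section{Preliminaries}

\paragraph{\bf Graphs.}
We write $[k]=\{1,\dots,k\}$. Graphs are finite and directed, and may have loops and
parallel edges. Paths may be empty and may repeat vertices. A \emph{cycle} is a nonempty
path that ends where it starts. We abbreviate strongly connected component as SCC.

\paragraph{\bf Ordered partitions.}
An ordered partition of a set is a sequence of disjoint nonempty subsets that cover it.
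Choosing the first subset gives $\Fub(0)=1$ and
$\Fub(n)=\sum_{j=1}^n\binom nj\Fub(n-j)$ for $n\ge1$. We use
\begin{equation}\label{eq:fub}
  n!\le\Fub(n)\le\frac{n!}{(\ln2)^n},\qquad \Fub(n+1)\le(2n+1)\Fub(n).
\end{equation}
The middle inequality follows by induction from $\sum_{j\ge1}(\ln2)^j/j!=1$. The last one
holds because a new element can enter an ordered partition with $k$ parts in $2k+1$ ways.
As $1/(e\ln2)=0.5307\ldots$, Stirling's formula gives $n^2\Fub(n)=O((0.531\,n)^n)$.

\paragraph{\bf Automata.}
A B\"uchi automaton over a finite alphabet $\Sigma$ has a finite set of states, one initial
state, a transition relation and a set of accepting states. It accepts an infinite word if
some run on that word from the initial state visits accepting states infinitely often.
Throughout, $\A=(P,p_I,\Delta_\A,F_\A)$ and $\B=(Q,q_I,\Delta_\B,F_\B)$, with $n=|Q|$ and
$m=|\Delta_\A|\ge1$. We write $|\A|=|P|+m$.
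The \emph{stems} of $s\in P$ are the words that lead $\A$ from $p_I$ to $s$. Its
\emph{periods} are the nonempty words that lead $\A$ from $s$ to $s$.
We need one standard consequence of closure under complement~\cite{Buchi62}:
if $L(\A)\not\subseteq L(\B)$, then some $s\in F_\A$ has a stem $u$ and a period $v$ with
$uv^\omega\notin L(\B)$.

Running times refer to a random access machine with unit-cost operations on addresses.
Charging per bit would add a factor polynomial in $n$ and $\log m$.

\section{Foundations: Clean Cycles in Ordered Graphs}\label{sec:foundations}

We first isolate the combinatorial problem. No automaton appears in this section.

\begin{definition}[Ordered graph]
An \emph{ordered graph} of width at most $n$ is a graph $G=(V,E)$ with a number
$k_x\in\{0,\dots,n\}$ for each vertex $x$, and a strictly increasing map
\[
  \lambda_e\colon[k_{x'}]\to[2k_x]
\]
for each edge $e\colon x\to x'$. The elements of $[k_x]$ are the \emph{blocks} at $x$.
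The \emph{parent} on $e$ of a block $j$ at $x'$ is $\pa_e(j)=\lceil\lambda_e(j)/2\rceil$.
The block $j$ is \emph{marked on $e$} if $\lambda_e(j)$ is odd.
\end{definition}

So a block has at most two children on an edge, one marked and one unmarked, and the
unmarked one is the larger.

For a path $\pi=e_1\cdots e_t$ we put $\pa_\pi=\pa_{e_1}\circ\dots\circ\pa_{e_t}$. This map
sends a block at the last vertex to its ancestor at the first vertex. A block $j$ is
\emph{marked on $\pi$} if, for some $i$, the block $\pa_{e_{i+1}\cdots e_t}(j)$ is marked on
$e_i$. On an empty path, $\pa_\pi$ is the identity and no block is marked.

\begin{lemma}\label{lem:order}
The map $\pa_\pi$ is nondecreasing. If $j$ is unmarked on $\pi$ and $j<j'$, then
$\pa_\pi(j)<\pa_\pi(j')$.
\end{lemma}
\begin{proof}
For a single edge $e$, monotonicity is clear, and if $j$ is unmarked then
$\lambda_e(j')>\lambda_e(j)=2\pa_e(j)$, so $\pa_e(j')>\pa_e(j)$. Both properties are
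preserved under composition.\qed
\end{proof}

A \emph{branch} along an infinite path $e_1e_2\cdots$ is a sequence of blocks
$j_0j_1\cdots$ with $\pa_{e_t}(j_t)=j_{t-1}$ for all $t\ge1$. It is \emph{accepting} if
$j_t$ is marked on $e_t$ for infinitely many $t$. A cycle $c$ is \emph{clean} if there is no
accepting branch along $c^\omega$. Branches always extend backwards, so the existence of an
accepting branch does not depend on a finite prefix of the path. In particular, every
rotation of a clean cycle is clean.

\begin{example}\label{ex:running}
Take one vertex with two blocks and two loops $a$ and $b$, where
$(\lambda_a(1),\lambda_a(2))=(3,4)$ and $(\lambda_b(1),\lambda_b(2))=(1,4)$.
Block $2$ is its own unmarked child on both loops. Block $1$ is a marked child of $2$ on
$a$, and a marked child of itself on $b$. A cycle is therefore clean if and only if it
uses $a$.
\end{example}

Our aim is to find clean cycles. The next lemma identifies edges that none of them can use.
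Let $H$ be a subgraph of $G$. A family of sets $Y_x\subseteq[k_x]$, indexed by the vertices
of $H$, is \emph{closed in $H$} if $\pa_e(Y_{x'})\subseteq Y_x$ for every edge
$e\colon x\to x'$ of $H$.

\begin{lemma}\label{lem:max}
Let $(Y_x)$ be a family of nonempty sets that is closed in $H$, and let $y_x=\max Y_x$.
Every edge $e\colon x\to x'$ that lies on a clean cycle of $H$ satisfies
$\lambda_e(y_{x'})=2y_x$.
\end{lemma}
\begin{proof}
Rotate the cycle so that it reads $c=e\,c'$. By closure, $\pa_c(y_x)\le y_x$. Since $\pa_c$
is nondecreasing, its iterates on $y_x$ form a nonincreasing sequence. Hence, for some
$t\ge1$, the block $i=\pa_{c^t}(y_x)\le y_x$ is a fixed point of $\pa_c$.

A fixed point marked on $c$ would give an accepting branch along $c^\omega$. So $i$ is
unmarked on $c$, and thus on $c^t$. If $i<y_x$, then Lemma~\ref{lem:order} yields
\[
  i=\pa_{c^t}(i)<\pa_{c^t}(y_x)=i,
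\]
which is absurd. Therefore $y_x$ itself is a fixed point of $\pa_c$, unmarked on $c$.

Let $j=\pa_{c'}(y_x)$. Then $j\in Y_{x'}$, and $j$ is the unmarked child of $y_x$ on $e$,
that is, $\lambda_e(j)=2y_x$. If $j<y_{x'}$, then Lemma~\ref{lem:order} gives
$\pa_e(y_{x'})>y_x$, contradicting $\pa_e(y_{x'})\in Y_x$. So $j=y_{x'}$.\qed
\end{proof}

Once the edges that violate this equation are deleted, the blocks $y_x$ are never marked
again. We record such blocks as follows.

\begin{definition}[Pinning]
A \emph{pinning} of $H$ is a family $(\Pin_x)$, closed in $H$, such that no block of
$\Pin_{x'}$ is marked on an edge of $H$ that enters $x'$. Its elements are the \emph{pinned}
blocks. A block $j$ at $x$ is \emph{free} if there is no path $\pi$ of $H$ ending in $x$,
the empty path included, for which $\pa_\pi(j)$ is pinned. We write $\Free_x$ for the set
of free blocks at $x$.
\end{definition}

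By definition, $(\Free_x)$ is closed in $H$ and $\Free_x\cap\Pin_x=\emptyset$. So if every
vertex has a free block, Lemma~\ref{lem:max} supplies a new block to pin at every vertex.
Otherwise the search is over, by the next lemma.

\begin{lemma}\label{lem:sync}
Let $H$ be strongly connected with at least one edge, and let $(\Pin_x)$ be a pinning
of $H$. If some vertex of $H$ has no free block, then every vertex of $H$ lies on a clean
cycle of $H$ of length at most $(n^2+1)|V|$.
\end{lemma}
\begin{proof}
If one vertex had a free block, then by closure every vertex with a path to it would have
one too. So no vertex of $H$ has a free block.

Fix a vertex $x$. We build a path $\pi$ ending in $x$, starting from the empty path.
Suppose that $\pa_\pi(j)$ is not pinned for some block $j$ at $x$. As $\pa_\pi(j)$ is not
free, we can prepend a path to $\pi$ so that the ancestor of $j$ becomes pinned. A shortest
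such path repeats no pair (vertex, block), so its length is less than $n|V|$. Blocks whose
ancestor was already pinned keep this property, because the pinning is closed. After at
most $n$ steps, $\pa_\pi(j)$ is pinned for all $j\in[k_x]$.

Finally, prepend a nonempty path of length at most $|V|$ from $x$ to the first vertex
of $\pi$. This gives a cycle $c$ with $\pa_c([k_x])\subseteq\Pin_x$. Every branch along
$c^\omega$ is pinned at the start of each copy of $c$, hence everywhere by closure. It is
therefore never marked.\qed
\end{proof}

\section{Deriving an Ordered Graph from the Automata}\label{sec:slices}

The construction of slices and Lemma~\ref{lem:slices} are known. They go back to Muller and
Schupp~\cite{MS95} and to the reduced split trees of K\"ahler and Wilke~\cite{KW08}; see
also~\cite{FKVW13}. We include a proof in the present notation.

\begin{definition}[Slices]
A \emph{slice} of $\B$ is an ordered partition $S=(S_1,\dots,S_k)$ of a possibly empty
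subset of $Q$. The initial slice is $S^0=(\{q_I\})$. Given $S$ and a letter $a$, let $q'$ be
an $a$-successor of some state of $S$, and let $i$ be least such that $S_i$ contains an
$a$-predecessor of $q'$. Put
\[
  \val(q')=\begin{cases}2i-1&\text{if }q'\in F_\B,\\ 2i&\text{otherwise.}\end{cases}
\]
The slice $S\cdot a$ groups these states by value, in increasing order of value. We write
$\lambda_{S,a}(j)$ for the common value in the $j$-th group.
\end{definition}

The map $\lambda_{S,a}$ is strictly increasing with values in $[2k]$. Hence the slices, with
an edge from $S$ to $S\cdot a$ for each letter $a$, form an ordered graph of width at most
$n$. It has $\sum_{j=0}^n\binom nj\Fub(j)=2\Fub(n)$ vertices. Each word $\mu=a_1a_2\cdots$
determines one path $S^0,S^1,\dots$ in it, and $S^t$ partitions the set of states that $\B$
reaches on $a_1\cdots a_t$.

\begin{lemma}\label{lem:slices}
$\B$ accepts $\mu$ if and only if there is an accepting branch along the path of $\mu$.
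\end{lemma}
\begin{proof}
Let $j_0j_1\cdots$ be an accepting branch. Every state of $S^{t+1}_{j_{t+1}}$ has an
$a_{t+1}$-predecessor in $S^t_{j_t}$. By K\H{o}nig's lemma, some run on $\mu$ is in
$S^t_{j_t}$ at every time $t$. A marked block consists of accepting states, so this run is
accepting.

Conversely, let $\mu\in L(\B)$. Call a state of $S^t$ \emph{live} if $\B$ accepts
$a_{t+1}a_{t+2}\cdots$ from it. Every $S^t$ has a live state. Let $j_t$ be the first block
that contains one, and let $\ell_t=\lambda_{S^t,a_{t+1}}(j_{t+1})$. Thus $\ell_t$ is the
least value of a live state of $S^{t+1}$.
The predecessors in $S^t$ of a live state are live, so $\ell_t\ge2j_t-1$. A live state of
$S^t_{j_t}$ has a live successor, so $\ell_t\le2j_t$. Hence $j_0j_1\cdots$ is a branch.

Suppose that it is not accepting, so that $\ell_t=2j_t$ for all $t\ge t_0$. Take an
accepting run $q_{t_0}q_{t_0+1}\cdots$ on the remaining suffix from a live state of
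$S^{t_0}_{j_{t_0}}$. All its states are live. If $q_t\in S^t_{j_t}$, then
$2j_t=\ell_t\le\val(q_{t+1})\le2j_t$. This value is even, so $q_{t+1}\notin F_\B$, and it
equals $\ell_t$, so $q_{t+1}\in S^{t+1}_{j_{t+1}}$. By induction the run avoids $F_\B$ after
time $t_0$, a contradiction.\qed
\end{proof}

We now take the product with $\A$. The ordered graph $G_{\A,\B}$ has as vertices pairs
$(p,S)$ of a state of $\A$ and a slice, and the blocks at $(p,S)$ are those of $S$. Each
transition $(p,a,p')\in\Delta_\A$ gives an edge $(p,S)\to(p',S\cdot a)$ with letter $a$ and
map $\lambda_{S,a}$. We keep only the part reachable from $(p_I,S^0)$. A vertex $(p,S)$ is
\emph{final} if $p\in F_\A$.

\begin{proposition}\label{prop:reduction}
$L(\A)\not\subseteq L(\B)$ if and only if $G_{\A,\B}$ has a clean cycle through a final
vertex.
\end{proposition}
\begin{proof}
Let $c$ be such a cycle, and let $\pi$ be a path from $(p_I,S^0)$ to its first vertex. The
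word read along $\pi c^\omega$ is in $L(\A)$. By Lemma~\ref{lem:slices} it is not in
$L(\B)$.

Conversely, let $u$ be a stem and $v$ a period of some $s\in F_\A$, with
$uv^\omega\notin L(\B)$. There are finitely many slices, so $uv^i$ and $uv^{i+j}$ lead to the
same slice $S$ for some $i\ge0$ and $j\ge1$. Then $v^j$ labels a cycle through the final
vertex $(s,S)$. This cycle is clean by Lemma~\ref{lem:slices}.\qed
\end{proof}

\begin{example}\label{ex:slices}
Let $\B$ have states $q_I$ and $q_1$, with $q_1$ accepting. On both letters $a$ and $b$,
the state $q_I$ moves to $q_I$ and to $q_1$, while $q_1$ has only a loop on $b$. So $\B$
accepts the words with finitely many $a$'s. After one letter, the slice is
$(\{q_1\},\{q_I\})$ forever. Its two loops are those of Example~\ref{ex:running}.
\end{example}

\section{A Pin-based Inclusion Algorithm}\label{sec:algorithm}

The algorithm of Fig.~\ref{fig:algorithm} alternates between splitting the graph into SCCs
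and applying the lemmas of Section~\ref{sec:foundations}. We call one execution of
lines~2--7 a \emph{round}.

\begin{figure}[t]
\hrule\smallskip
\noindent\textbf{Input:} B\"uchi automata $\A$ and $\B$.\\
\textbf{Output:} \ok{} if $L(\A)\subseteq L(\B)$, and \ko{} otherwise.
\begin{enumerate}
\item Let $H:=G_{\A,\B}$, and $\Pin_x:=\emptyset$ for every vertex $x$.
\item Replace $H$ by the disjoint union of those of its SCCs that contain both an edge and
  a final vertex.
\item If $H$ is empty, return \ok.
\item Compute $\Free_x$ for every vertex $x$ of $H$.
\item If $\Free_x=\emptyset$ for some $x$, return \ko.
\item Let $y_x:=\max\Free_x$ for every $x$. Delete from $H$ every edge
  $e\colon x\to x'$ with $\lambda_e(y_{x'})\ne2y_x$.
\item Add $y_x$ to $\Pin_x$ for every $x$, and go to line~2.
\end{enumerate}
\hrule
\caption{Pin-based algorithm}\label{fig:algorithm}
\end{figure}

\begin{theorem}\label{thm:correct}
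The pin-based algorithm stops after at most $n+1$ rounds, and it returns \ok{} if and only
if $L(\A)\subseteq L(\B)$.
\end{theorem}
\begin{proof}
We claim that the following hold at the start of round $t$.
\begin{enumerate}
\item[(a)] Every clean cycle of $G_{\A,\B}$ through a final vertex is a cycle of $H$.
\item[(b)] $(\Pin_x)$ is a pinning of $H$.
\item[(c)] $|\Pin_x|=t-1$ for every vertex $x$ of $H$.
\end{enumerate}
They are clear for $t=1$, and line~2 preserves them. If line~6 is reached, then $(\Free_x)$
is a closed family of nonempty sets. By Lemma~\ref{lem:max}, no deleted edge lies on a clean
cycle of $H$, which gives (a) for the next round. On each remaining edge $x\to x'$, the
block $y_{x'}$ is an unmarked child of $y_x$, which gives (b). Free blocks are not pinned,
which gives (c).

In round $n+1$, property (c) says that all blocks of $H$ are pinned. So the algorithm
returns at line~3 or at line~5.

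If it returns \ok, then by (a) there is no clean cycle through a final vertex. Suppose that
it returns \ko{} because $\Free_x=\emptyset$. No edge of $H$ joins two different SCCs, so the
free blocks in the SCC of $x$ are the same as in $H$. This SCC has an edge and a final
vertex. By (b) and Lemma~\ref{lem:sync}, that vertex lies on a clean cycle. In both cases
Proposition~\ref{prop:reduction} shows that the answer is right.\qed
\end{proof}

\begin{example}
Take $\B$ from Example~\ref{ex:slices}, and let $\A$ be the one-state automaton accepting
all words. Line~2 leaves the graph of Example~\ref{ex:running}. The first round pins block
$2$ and deletes nothing. In the second round, block $1$ has a pinned parent on $a$, so no
block is free and the answer is \ko. Indeed, $a^\omega\notin L(\B)$.

If we remove the $a$-loop of $\A$, then block $1$ is free in the second round. As
$\lambda_b(1)\ne2$, the only edge is deleted, and the third round returns \ok.
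\end{example}

\section{Complexity of the pin-based algorithm}\label{sec:complexity}

Write $G_{\A,\B}=(V,E)$. An edge is determined by a transition of $\A$ and a slice, so
$|E|\le2m\Fub(n)$. Every vertex is reachable, so $|V|\le|E|+1$.

\begin{proof}[of Theorem~\ref{thm:main}]
While reading the input, group the transitions of $\A$ by source and those of $\B$ by
letter. Then build $G_{\A,\B}$ by a graph search. Each letter has at most $n^2$ transitions
in $\B$, so $S\cdot a$ and $\lambda_{S,a}$ can be computed in time $O(n^2)$. Represent a
slice as the word of length $n$ over $\{0,\dots,n\}$ that lists the block of each state,
with $0$ for absent states. With one trie for each state of $\A$, a vertex is found or
inserted in time $O(n^2)$. So line~1 takes time $O(n^2(|E|+1))$.

In each round, lines~2, 3 and 5--7 take time $O(n(|V|+|E|))$. For line~4, consider the graph
whose nodes are the pairs $(x,j)$ with $x$ in $H$ and $j\in[k_x]$. Give it an arc from
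$(x,\pa_e(j))$ to $(x',j)$ for every edge $e\colon x\to x'$ of $H$ and every
$j\in[k_{x'}]$. A block is free exactly when its node is not reachable from a pinned node.
One search decides this for all blocks in time $O(n(|V|+|E|))$.

By Theorem~\ref{thm:correct} there are at most $n+1$ rounds, so the total time is
$O(n^2(|E|+1))\subseteq O(m\,n^2\Fub(n))$.\qed
\end{proof}

The time depends only on the reachable part of the product, which may be much smaller than
the worst case. Moreover, Lemma~\ref{lem:sync} and the inequality $|V|\le2|P|\Fub(n)$ bound
the length of counterexamples.

\begin{corollary}
If $L(\A)\not\subseteq L(\B)$, then there is a word $uv^\omega\in L(\A)\setminus L(\B)$ with
$|uv|\le2(n^2+2)\,|P|\Fub(n)$.
\end{corollary}

\section{Optimality of the bound}\label{sec:optimality}

An unconditional superpolynomial lower bound would separate \textsc{P} from
\textsc{PSpace}, so we argue by reduction. We do not use the exponential time hypothesis
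or its strong form, whose refutation has recently been announced
(\cite{OpenAI26}; see~\cite{Aggarwal26} for an account). Those algorithms concern CNF
formulas of bounded width. We start from two much more general problems.

A \emph{branching program} over $N\ge1$ Boolean variables is a graph with a start node and a
goal node, whose edges are unlabelled or labelled by literals. It is \emph{satisfiable} if
some assignment makes all literals true along some path from start to goal.
A \emph{Boolean program} may also have edges that set a variable to $0$ or to $1$. All its
variables are initially $0$, and the question is whether an execution reaches the goal.
This is the generic problem of nondeterministic computation with $N$ bits of memory. We
assume that programs have at least $N$ edges. Exhaustive search solves both problems in
time $2^N$ times a polynomial.

\begin{theorem}\label{thm:hard}
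Fix an integer $g\ge1$. Both problems reduce in deterministic polynomial time to
non-inclusion of B\"uchi automata over a six-letter alphabet, where the right-hand automaton
has $n=\Theta(N/\log N)$ states and
\begin{enumerate}
\item[(i)] $\Fub(n)=O(N^2\,2^N)$, for satisfiability of branching programs;
\item[(ii)] $n!\le n^2\,2^{N+n/g+1}$, for reachability in Boolean programs.
\end{enumerate}
\end{theorem}

Both reductions pass through an intermediate model, which we treat first.

\paragraph{\bf Comparison programs.}
A \emph{comparison program} has $r\ge2$ registers. It is a graph with a start node and a
goal node, whose edges carry instructions
\[
  \mathtt{skip},\qquad \mathtt{swap}(i,j),\qquad [i\le j],\qquad [i<j]
  \qquad(i,j\in[r],\ i\ne j).
\]
A \emph{valuation} is a map $f\colon[r]\to\mathbb N$. A swap exchanges the contents of two
registers. The tests $[i\le j]$ and $[i<j]$ compare the current contents of registers $i$
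and $j$. A sequence of instructions is \emph{executable} from $f$ if all its tests succeed.
The program is \emph{satisfiable} if some path from start to goal is executable from some
valuation.

We check executability with an automaton $\B_r$ that looks for a cycle of comparisons. This
idea comes from Michel's lower bound for complementation~\cite{Michel88}. The states of
$\B_r$ are $[r]\cup\{z\}$, where $z$ is initial and is the only accepting state. Its
transitions are:
\begin{center}
\begin{tabular}{l@{\qquad}l}
$\mathtt{go}$ & $z\to i$ for all $i\in[r]$\\
$\mathtt{rot}$ & $i\to i+1$ for $1\le i<r$, and $r\to1$\\
$\mathtt{swp}$ & $1\to2$, $2\to1$, and $i\to i$ for $3\le i\le r$\\
$\mathtt{le}$ & $i\to i$ for all $i\in[r]$, and $2\to1$\\
$\mathtt{in}$ & $i\to i$ for all $i\in[r]$, and $2\to z$\\
$\mathtt{out}$ & $i\to i$ for all $i\in[r]$, and $z\to1$.
\end{tabular}
\end{center}
By bubble sort, every permutation of $[r]$ is performed by a word of polynomial length over
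$\{\mathtt{rot},\mathtt{swp}\}$, computable in polynomial time. For $i\ne j$, let $w_{ij}$
be such a word sending $i$ to $1$ and $j$ to $2$, and let $\bar w_{ij}$ perform the inverse
permutation. We encode the four instructions, in the order listed above, by
\[
  \mathtt{swp}\ \mathtt{swp},\qquad
  w_{ij}\ \mathtt{swp}\ \bar w_{ij},\qquad
  w_{ij}\ \mathtt{le}\ \bar w_{ij},\qquad
  w_{ij}\ \mathtt{in}\ \mathtt{out}\ \bar w_{ij}.
\]

\begin{lemma}\label{lem:tokens}
Let $\mu$ be the letter $\mathtt{go}$ followed by the encoding of an infinite sequence of
instructions. Then $\mu\notin L(\B_r)$ if and only if some suffix of the sequence is
executable from some valuation.
\end{lemma}
\begin{proof}
Place a token on each register, and let swaps move the tokens. Between two instructions,
a run of $\B_r$ is in a state of $[r]$, and so sits on a token. It can start on any token.
It follows its token, except that at a test $[i\le j]$ or $[i<j]$ it may jump from the token
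on $j$ to the token on $i$. After the first letter, it visits $z$ exactly when it jumps at a
strict test.

Suppose that a suffix is executable. Along this suffix each token carries a fixed value.
The value under a run never increases, and it decreases at every visit to $z$. So no run is
accepting.

Suppose now that $\mu\notin L(\B_r)$. Form a graph on the tokens, with an arc for each jump
that is offered infinitely often. Call the arc strict if strict tests offer it infinitely
often. No cycle contains a strict arc: a run could follow such a cycle forever, waiting for
each jump in turn, and it would be accepting. Give each token, as its value, the number of
tokens reachable from it, itself included. Values do not increase along arcs, and they
decrease along strict arcs. From some point on, every test offers an arc and every strict
test offers a strict arc. From that point on, all tests succeed.\qed
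\end{proof}

\begin{lemma}\label{lem:programs}
From a comparison program with $r$ registers one can compute, in time polynomial in its size
and $r$, an automaton $\A$ such that the program is satisfiable if and only if
$L(\A)\not\subseteq L(\B_r)$.
\end{lemma}
\begin{proof}
Add two nodes $t$ and $s$. Add $\mathtt{skip}$ edges from the goal to $t$, from $t$ to $s$,
and from $s$ to the start. Add a loop at $t$ for every swap. Replace each edge by a path
that spells its encoding, and add an initial state with a $\mathtt{go}$-transition to the
start. Make $s$ the only accepting state.

If a path from start to goal is executable from $f$, then swaps at $t$ can restore $f$.
Repeating this forever gives a word of $L(\A)$, which $\B_r$ rejects by
Lemma~\ref{lem:tokens}. Conversely, an accepting run of $\A$ contains infinitely many paths
of the program from start to goal. If $\B_r$ rejects its word, then one of these paths is
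executable, again by Lemma~\ref{lem:tokens}.\qed
\end{proof}

\paragraph{\bf Storing bits in an order.}
Consider a deterministic procedure that keeps a constant number of polynomially bounded
counters, consults a precomputed table of polynomial size, and compares or swaps registers.
Its configuration graph is a comparison program of polynomial size, computable in
polynomial time. A three-way comparison of $i$ and $j$ becomes a choice between $[i<j]$,
$[j<i]$, and $[i\le j]$ followed by $[j\le i]$. It therefore suffices to describe such
procedures. In both reductions $n=r+1$.

\begin{proof}[of Theorem~\ref{thm:hard}(i)]
Let $r$ be least with $\Fub(r)\ge2^N$. By~\eqref{eq:fub}, $r=\Theta(N/\log N)$ and
$\Fub(r+1)\le(2r+1)^2\,2^N$. We number the ordered partitions of $[r]$ by enumerative
coding~\cite{Cover73}.

For a valuation $f$, let $k_i$ be the number of distinct values among $f(1),\dots,f(i)$, so
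that $k_0=0$. Put $d_i=2h$ if $f(i)$ equals the $h$-th smallest of the $k_{i-1}$ earlier
values. Put $d_i=2h+1$ if $f(i)$ is new and exceeds exactly $h$ of them. Then
\[
  d_i\in[2k_{i-1}+1]\qquad\text{and}\qquad k_i=k_{i-1}+(d_i\bmod2).
\]
The sequences $(d_1,\dots,d_r)$ obeying these rules correspond bijectively to the ordered
partitions of $[r]$, and each of them arises from some valuation.

Let $C(i,k)$ be the number of ways to complete a prefix of length $i$ with $k_i=k$. Then
$C(r,k)=1$ and $C(i-1,k)=k\,C(i,k)+(k+1)\,C(i,k+1)$. The number of sequences that precede
that of $f$ lexicographically is
\[
  \idx(f)=\sum_{i=1}^r c(i,k_{i-1},d_i),\quad\text{where}\quad
  c(i,k,d)=\sum_{1\le d'<d}C\big(i,\,k+(d'\bmod2)\big).
\]
The table of all $c(i,k,d)$, in binary, is computable in polynomial time. The function
$\idx$ takes every value in $\{0,\dots,\Fub(r)-1\}$. So if $\alpha(f)$ denotes the $N$
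lowest bits of $\idx(f)$, every assignment is of the form $\alpha(f)$.

A given bit of $\alpha(f)$ is computed by adding the $r$ table entries column by column,
with a carry of at most $r$. The indices $k_{i-1}$ and $d_i$ are recomputed whenever they
are needed. For $k_{i-1}$, count the registers $j<i$ whose value does not occur before $j$.
For $d_i$, count those among them with $f(j)<f(i)$, and check whether one of them has
$f(j)=f(i)$. This procedure uses a constant number of counters and no swaps.

Replace each labelled edge of the branching program by a copy of this procedure, which
proceeds to the end of the edge exactly when the literal is true under $\alpha(f)$.
Unlabelled edges become $\mathtt{skip}$. The resulting comparison program is satisfiable if
and only if the branching program is. Now apply Lemma~\ref{lem:programs}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}(ii)]
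Let $r$ be least with $\log_2(r!)-\lceil r/g\rceil\ge N$. Then $r=\Theta(N/\log N)$, and
minimality gives $(r-1)!\le2^{N+n/g+1}$, hence the stated bound on $n!$.

The comparison program begins with the tests $[1<2],\dots,[r-1<r]$, so all values are
distinct. As memory we use the inversion table of the current valuation $f$, whose digits
are
\[
  e_i=|\{j<i: f(j)>f(i)\}|\in\{0,\dots,i-1\}.
\]
After the initial tests, all digits are $0$. A digit can be read by comparisons.

To increment $e_i$, swap register $i$ with the register $j<i$ that holds the largest value
below $f(i)$. To decrement it, use the smallest value above $f(i)$ instead. Such a swap
changes neither the relative order of the first $i-1$ registers nor the set of values in the
first $i$ registers. So no other digit changes.

Split the digits into $\lceil r/g\rceil$ groups of at most $g$ digits. A group with $R$
possible contents, read as a mixed-radix number, stores $\lfloor\log_2R\rfloor$ bits. In
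total we store at least $\log_2(r!)-\lceil r/g\rceil\ge N$ bits, all initially $0$.
Reading or writing one bit involves one group, whose contents fit in $g$ counters.
Replace each edge of the Boolean program by the corresponding procedure, and apply
Lemma~\ref{lem:programs}.\qed
\end{proof}

\paragraph{\bf Consequences.}
We use the following theorem of Williams~\cite{Williams14}, in the way it is used by Abboud
et al.~\cite{AHVW16}. Suppose that, for all constants $c$ and $d$, satisfiability of
fan-in-two circuits with $N$ inputs and depth $c\log N$ is decidable in deterministic time
$O(2^N/N^d)$. Then $\mathsf{NEXP}$ has no circuits of polynomial size and logarithmic depth,
that is, $\mathsf{NEXP}\not\subseteq\mathsf{NC}^1/\mathrm{poly}$. To our knowledge, this
separation is open.

\begin{corollary}\label{cor:optimal}
Consider deterministic algorithms for inclusion over six letters.
\begin{enumerate}
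\item[(i)] Suppose there is a constant $a$ such that, for every $b$, inclusion is decidable
  in time $O(|\A|^a\Fub(n)/n^b)$. Then, for all $c$ and $d$, satisfiability of branching
  programs of size $N^c$ is decidable in time $O(2^N/N^d)$, and
  $\mathsf{NEXP}\not\subseteq\mathsf{NC}^1/\mathrm{poly}$.
\item[(ii)] If inclusion is decidable in time $|\A|^{O(1)}(\gamma n)^n$ for some
  $\gamma<1/e$, then reachability in Boolean programs of polynomial size is decidable in
  time $2^{N-\Omega(N/\log N)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) By Theorem~\ref{thm:hard}(i), the time is $N^{O(1)}2^N/n^b$, where the exponent of $N$
does not depend on $b$. Since $n=\Omega(\sqrt N)$, it suffices to take $b$ large enough.
A fan-in-two circuit of logarithmic depth unfolds into a De Morgan formula of polynomial
size. That formula becomes a branching program by series and parallel composition, so
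Williams' theorem applies.

(ii) We have $(\gamma n)^n\le(\gamma e)^n\,n!$. Apply Theorem~\ref{thm:hard}(ii) with $g$ so
large that $\gamma e\,2^{1/g}<1$.\qed
\end{proof}

\section{Discussions}\label{sec:discussions}

\paragraph{\bf Origin of pins.}
Repeatedly computing SCCs and deleting what no good cycle can use is the classical way to
test Streett automata for emptiness~\cite{EL87}. Closer to our method is Ben-Amram's
construction of ranking functions for monotonicity constraints~\cite{BA10}. He splits each
control point according to the ordering of the variables. In each SCC he then finds a choice
of variable that never increases, and removes the transitions on which it decreases. The
blocks $y_x$ play a similar role here. His orderings are enumerated at both ends of each
transition, whereas a slice has a single successor for each letter. This determinism keeps
our graph linear in $\Fub(n)$, and Lemmas~\ref{lem:max} and~\ref{lem:sync} are what allow it
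to be used for arbitrary B\"uchi automata.

\paragraph{\bf Why Yan's bound does not apply.}
A complement automaton has to accept every word outside $L(\B)$, whereas an inclusion test
only has to find one. In Lemma~\ref{lem:sync} we choose the cycle so that all branches other
than the pinned ones die out. Other cycles of the same component need not be clean, as the
loop $b$ of Example~\ref{ex:running} shows, and the algorithm never has to classify them.

\paragraph{\bf Would a better FORQ suffice?}
We recall what we need from~\cite{DGM22}. A FORQ consists of a quasiorder $\lesssim$ on
stems and quasiorders $\preceq_w$ on periods, one for each word $w$. All of them are
compatible with concatenation on the right. If the FORQ preserves a language $M$, then in
particular
\begin{equation}\label{eq:preserve}
  wv^\omega\in M,\quad v\preceq_w\hat v,\quad w\hat v\lesssim w
  \qquad\Longrightarrow\qquad w\hat v^\omega\in M
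\end{equation}
for all nonempty $v$ and $\hat v$. For an accepting state $s$ of $\A$, the algorithm uses a
finite set $W_s$ of stems of $s$, such that every stem $u$ of $s$ has $u\lesssim w$ for some
$w\in W_s$. For each $w\in W_s$, it uses a finite set $V_s^w$ of periods of $s$, such that
every period $v$ of $s$ has $v_0\preceq_wv$ for some $v_0\in V_s^w$. It computes these sets
in full unless it meets a counterexample first.

\begin{proposition}
For every $r\ge2$ there is an automaton $\A$ of size polynomial in $r$, with an accepting
state $s$, such that $\sum_{w\in W_s}|V_s^w|\ge(r!)^2$ for every FORQ that preserves
$L(\B_r)$ and every choice of these sets.
\end{proposition}
\begin{proof}
Let $\chi$ be the sequence of tests $[1<2]\cdots[r-1<r]$. The automaton $\A$ reads
$\mathtt{go}$ and enters its only accepting state $s$. Between two visits to $s$ it reads
the encoding of any nonempty sequence of swaps, then of $\chi$, then of any nonempty
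sequence of swaps. For each period of $s$, fix one such decomposition. Its \emph{head} is
the permutation performed before the first $\chi$, and its \emph{tail} is the one performed
after the last $\chi$. By Lemma~\ref{lem:tokens}, $\B_r$ rejects a word of $L(\A)$ if and
only if, from some point on, the swaps between consecutive copies of $\chi$ compose to the
identity.

Fix permutations $\sigma$ and $\tau$. Take periods $v_1$ and $v_2$, each with one copy of
$\chi$, where $v_1$ has head $\sigma$ and tail $\tau$, and $v_2$ has head $\tau^{-1}$ and
tail $\sigma^{-1}$. Let $v=v_1v_2$. For each $w\in W_s$ there is $w'\in W_s$ with
$wv\lesssim w'$. As $W_s$ is finite, iterating this gives $w\in W_s$ and $j\ge1$ with
$wv^j\lesssim w$. Moreover, $w(v^j)^\omega\notin L(\B_r)$.

Choose $v_0\in V_s^w$ with $v_0\preceq_wv_1$. Then $v_0v_2v^{j-1}\preceq_wv^j$,
so~\eqref{eq:preserve} gives $w(v_0v_2v^{j-1})^\omega\notin L(\B_r)$. This forces $v_0$ to
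have head $\sigma$ and tail $\tau$. Thus each of the $(r!)^2$ pairs $(\sigma,\tau)$ requires
its own period.\qed
\end{proof}

These sets therefore have $n^{(2-o(1))n}$ elements, while the pin-based algorithm solves the
same instances in time $n^{(1+o(1))n}$.

\section{Conclusion and future work}

Inclusion of B\"uchi automata is decidable in time $O(m\,n^2\Fub(n))$, exponentially below
the worst-case size of a complement of the right-hand automaton. The base $1/(e\ln2)$, and
even $\Fub(n)$ up to polynomial factors, is optimal unless exhaustive search can be beaten
for branching programs.

This optimality is conditional. If one assumes only the hardness of space-bounded
computation, our reduction gives the smaller base $1/e$, and we do not know whether that
assumption can justify $1/(e\ln 2)$. We have also not implemented the algorithm. It remains
to be seen how well pins combine with the antichain and simulation techniques on which
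practical tools rely.

\end{document}
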